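\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[text={450pt,575pt},headheight=9pt,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}\newcommand{\mm}{\mathfrak m}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Art}{\operatorname{Art}}
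\title[Monic polynomials and equivariant deformations]
{Monic polynomials and universal equivariant deformations of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Filip recently constructed the universal equivariant deformation of an
affine normal toric variety in the negative multiples of a primitive
degree $m$. He matched the components of its base with the maximal
lattice-friendly Minkowski decompositions of the slice of the cone
at $m=1$. We give a shorter, elementary proof of these results in full
generality, including the version for pairs. The base is described by
homomorphisms from a monoid of lattice relations to monic polynomials,
and the Minkowski summands are found one vertex at a time. Degrees outside
the dual cone are handled by walking along the edges of the slice.
The proof needs neither Buchberger's criterion nor Harrison cohomology
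nor obstruction theory.
\end{abstract}
\maketitle

\section{Introduction}

The base of a miniversal deformation is usually hard to compute, and
toric singularities form one of the few classes for which its components
have a combinatorial meaning. For quotient surface singularities the
components are indexed by $P$-resolutions, by work of Koll\'ar and
Shepherd-Barron \cite{KSB}. For isolated Gorenstein toric singularities,
Altmann \cite{Altmann} showed that they are indexed by maximal
decompositions of a lattice polytope into lattice summands.

Altmann--Kastner \cite{AltmannKastner}, Altmann--Constantinescu--Filip
\cite{ACFpoly,ACF} and Filip \cite{FilipPair} extended Altmann's
construction, each under some restriction on the singularity or on the
degree. Filip \cite{Filip} then removed all restrictions. His proof
builds the family by perturbing a Gr\"obner basis, recovers Minkowski
summands by gluing piecewise linear functions, and reaches degrees
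outside the dual cone by comparing tangent and obstruction spaces through
the spectral sequence of Altmann--Sletsj\o e \cite{AltmannSletsjoe}.
Here we prove the same theorems, replacing each of these three steps
by a short direct argument. No result of \cite{Filip} is assumed.

Fix a lattice $\LL$, a strongly convex rational polyhedral cone
$\sigma\subset\LL^*_\R$ of full dimension, and a primitive $m\in\LL$. Put
\[
 S=\sigma^\vee\cap\LL,\qquad A=\C[S],\qquad X=X_\sigma=\Spec A,\qquad
 P_m=\sigma\cap[m=1].
\]
We call an $\LL$-graded algebra \emph{positively graded} if it has the
form $\C\oplus\bigoplus_{j\ge1}R_{jm}$. A hat denotes completion at the
ideal generated by the positive degrees. The functor $\Def^X_m$ classifies
graded deformations of $A$ over positively graded Artinian algebras.
For $m\in S$, the functor $\Def_m^{(X,V(\chi^m))}$ deforms the divisor
$V(\chi^m)$ as well; see Definition~\ref{def:functors}. Without the
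subscript $m$, the same symbols denote the usual ungraded functors.

In Section~\ref{sec:family} we assume $m\in S$ and introduce a monoid $T$
of relations among the generators of $S$. The base parametrizes
homomorphisms from $T$ to monic polynomials in one variable. The family
is given by a multiplication table, so it is free by definition.
Section~\ref{sec:universal} proves universality: in any graded
deformation, evaluating a relation on the lifted generators gives such a
homomorphism. In Section~\ref{sec:components} the Minkowski summands are
written down by inequalities. They are lattice-friendly because, at each
nonintegral vertex, certain nonnegative integers add up to $1$.
Section~\ref{sec:arbitrary} passes from $\sigma$ to
$\tau=\sigma\cap[m\ge0]$. We turn a deformation of $X_\sigma$ into one of
$X_\tau$ by intersecting its localizations at the vertices of $P_m$.

We can now state the results, which are Theorems~1.1--1.3 of \cite{Filip}.

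\begin{theorem}\label{thm:pair}
Let $m\in S$. The finitely generated positively graded algebra $B_0$ of
\eqref{eq:B0} carries a deformation of $(X,V(\chi^m))$ whose algebra
$\mathcal A_0$, given by \eqref{eq:equations}, is $B_0$-free, and whose
completion is formally universal for $\Def_m^{(X,V(\chi^m))}$.

Maximal lattice-friendly Minkowski decompositions of $P_m$ are in
bijection with irreducible components of
$(\Spec\widehat B_0)_{\mathrm{red}}$. If the decomposition has $k>0$
nontrivial summands, then the component has dimension $k$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $m\notin-S$. One can write down a finitely generated positively graded
algebra $B$ and a finitely generated graded $B$-algebra $\mathcal A$,
free over $B$ and with special fibre $A$, whose completion is formally
universal for $\Def^X_m$.

Maximal lattice-friendly Minkowski decompositions of $P_m$ are in
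bijection with irreducible components of
$(\Spec\widehat B)_{\mathrm{red}}$. If the decomposition has $k>0$
nontrivial summands, then the component has dimension $k-1$.
\end{theorem}

\begin{theorem}\label{thm:hull}
Suppose that $\Def^X$ has a hull. Then it has a torus-equivariant hull
which becomes the universal family over $\widehat B$ when all parameters
of degree outside $\Z_{>0}m$ are set to zero. Here $B=\C$ if $m\in-S$.
When $m\in S$, the same is true of $\Def^{(X,V(\chi^m))}$ and
$\widehat B_0$.
\end{theorem}

We keep the overall plan of \cite{Filip} and several of its ideas:
the uniqueness of lifts of boundary monomials, the monic multiplication
polynomials and their normalization by a translation, the description of
components through root multiplicities, and the restriction from $\tau$
to $\sigma$. The last of these goes back to Altmann
\cite{AltmannFamilies}. Our monoid $T$ is a variant of the monoid
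$\widetilde T$ of \cite{ACFpoly}. Proposition~\ref{prop:dictionary} is the
counterpart, with a direct proof, of the description of lattice-friendly
summands by lattice points in \cite[Section~10]{ACFpoly}. We take
generators of $T$ from a Graver basis, as one does for toric Hilbert
schemes \cite{Sturmfels,HaimanSturmfels}. Recovering a deformation from
its sections over an open subset is a classical device
\cite{Schlessinger}, and monotone edge paths are used for another purpose
in \cite{Altmann,ACF}. Beyond textbook facts, the only outside result we
use is Rim's theorem \cite{Rim}, and only for Theorem~\ref{thm:hull}.

\section{The monoid of relations and the deformation family}\label{sec:family}

This section defines $B_0$ and $\mathcal A_0$. Unless stated otherwise,
$m\in S$ in Sections~\ref{sec:family}--\ref{sec:components}.

Split $\LL=M\oplus\Z m$ and let $N=\Hom(M,\Z)$. We view $P=P_m$ as a
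polyhedron in $N_\R$. Its tail cone $\kappa$ is strongly convex, so
$C=\kappa^\vee\cap M$ generates the group $M$. A polyhedron $Q$ with tail
cone $\kappa$ defines a subadditive function
\[
 h_Q:C\to\Z,\qquad h_Q(c)=\Bigl\lceil-\min_{w\in Q}\langle c,w\rangle\Bigr\rceil.
\]
With $h=h_P$ we have
\[
 S=\{(c,r)\in C\times\Z:r\ge h(c)\}.
\]
The minimal generators of $S$ other than $m$ therefore have the form
$s_i=(c_i,h(c_i))$, $1\le i\le n$, with distinct nonzero $c_i$.
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$, and
define linear maps
\[
 \pi:\Z^n\to M,\quad\epsilon_i\mapsto c_i,\qquad\qquad
 \delta:\Z^n\to\Z,\quad\epsilon_i\mapsto h(c_i).
\]
Every $a\in\N^n$ satisfies $\delta(a)\ge h(\pi a)$. We call $a$
\emph{tight} if equality holds, that is, if $\sum_ia_is_i-m\notin S$.
The second description shows that if $a$ is tight and $0\le a'\le a$
coordinatewise, then $a'$ is tight.

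An expression of $(c,h(c))$ as a sum of generators cannot involve $m$.
Hence we can fix, for each $c\in C$, a tight vector $b_c$ with
$\pi b_c=c$, taking $b_0=0$ and $b_{c_i}=\epsilon_i$.
In particular $\pi$ is surjective. Put $K=\ker\pi$.

\begin{definition}
The \emph{monoid of relations} $T\subset K$ is generated by the
differences $a-b$, where $a,b\in\N^n$, $\pi a=\pi b$, and $b$ is tight.
\end{definition}

Write $u=u^+-u^-$ for the decomposition of $u\in\Z^n$ into its positive
and negative parts. By Gordan's lemma, the intersection of $K$ with each
closed orthant has a finite Hilbert basis. Let $\mathcal G$ be the set of
those members $u$ of these bases for which $u^-$ is tight.

\begin{lemma}\label{lem:T}
The finite set $\mathcal G$ generates $T$. Moreover $\delta(T)\subset\N$,
and $T$ generates the group $K$.
\end{lemma}
\begin{proof}
Clearly $\mathcal G\subset T$. Given a generator $a-b$ of $T$, write it as
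a sum $\sum u_\nu$ of Hilbert basis elements from its orthant. Then
\begin{equation}\label{eq:conformal}
 a=w+\sum u_\nu^+,\qquad b=w+\sum u_\nu^-\qquad\text{for some }w\in\N^n.
\end{equation}
Thus $u_\nu^-\le b$ is tight and $u_\nu\in\mathcal G$. Next,
$\delta(a-b)=\delta(a)-h(\pi a)\ge0$. Finally, any $u\in K$ equals
$(u^+-b_c)-(u^--b_c)$ with $c=\pi u^+$.
\end{proof}

\begin{definition}
A \emph{system} over a nonzero $\C$-algebra $R$ is a family
$p=(p_u)_{u\in T}$ of monic polynomials in $R[U]$ such that $p_u$ has
degree $\delta(u)$ and $p_{u+u'}=p_up_{u'}$. If $R$ is positively graded,
we give $U$ degree $m$ and call $p$ \emph{homogeneous} if every $p_u$ is.
\end{definition}

Choose generators $u_1,\dots,u_l$ of $T$, for instance the elements of
$\mathcal G$, and a basis $\mathcal Z$ of the lattice
$\{z\in\Z^l:\sum_\alpha z_\alpha u_\alpha=0\}$. Take variables
$t_{\alpha,j}$ of degree $jm$ and set
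\begin{equation}\label{eq:B0}
\begin{gathered}
 f_\alpha=U^{\delta(u_\alpha)}
   +\sum_{j=1}^{\delta(u_\alpha)}t_{\alpha,j}U^{\delta(u_\alpha)-j},\\
 B_0=\C[t_{\alpha,j}]\Big/\Bigl(\text{coefficients of }
   \prod_\alpha f_\alpha^{z_\alpha^+}-\prod_\alpha f_\alpha^{z_\alpha^-}
   \ :\ z\in\mathcal Z\Bigr).
\end{gathered}
\end{equation}
The equations are homogeneous of positive degree, so $B_0$ is positively
graded. Monic polynomials are not zero divisors, so they embed in a group
of fractions. Monic polynomials which satisfy the relations in
$\mathcal Z$ therefore satisfy all relations among the $u_\alpha$.
Consequently, \emph{homomorphisms $B_0\to R$ are the same as systems
over $R$}, and the graded homomorphisms are the homogeneous systems.

For a system $p$ over $R$, define a free $R[U]$-module with a bilinear
product by
\begin{equation}\label{eq:table}
 A(p)=\bigoplus_{c\in C}R[U]\,e_c,\qquad
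 e_ce_d=p_{b_c+b_d-b_{c+d}}\,e_{c+d}.
\end{equation}
This construction commutes with base change. Let $\mathcal A_0$ be the
result for the tautological system over $B_0$, graded by
$\deg e_c=(c,h(c))$.

\begin{proposition}\label{prop:family}
The product \eqref{eq:table} makes $A(p)$ a commutative algebra with
unit $e_0$. With $x_i=e_{c_i}$,
\begin{equation}\label{eq:equations}
 A(p)=R[U,x_1,\dots,x_n]\big/\bigl(x^{u^+}-p_u\,x^{u^-}:u\in\mathcal G\bigr).
\end{equation}
The algebras $\mathcal A_0$ and $\mathcal A_0/(U)$ are free over $B_0$,
with special fibres $A$ and $A/(\chi^m)$.
\end{proposition}
\begin{proof}
Both ways of multiplying $e_c,e_d,e_f$ give
$p_{b_c+b_d+b_f-b_{c+d+f}}e_{c+d+f}$, which proves associativity.
Induction on $\sum_ia_i$ gives
\begin{equation}\label{eq:monomial}
 x^a=p_{a-b_c}\,e_c\qquad(a\in\N^n,\ c=\pi a).
\end{equation}
Hence $e_c=x^{b_c}$, and the equations in \eqref{eq:equations} hold.
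By \eqref{eq:conformal}, those equations imply $x^a=p_{a-b_c}x^{b_c}$.
So the $x^{b_c}$ span the right side of \eqref{eq:equations} over $R[U]$,
and they map to a basis of the left side. This proves
\eqref{eq:equations}. Freeness holds by definition. At the origin
$p_u=U^{\delta(u)}$, and \eqref{eq:table} becomes the multiplication table
of $A$, with $U=\chi^m$ and $e_c=\chi^{(c,h(c))}$.
\end{proof}

\begin{example}\label{ex:one}
For comparison we take the running example of \cite{Filip}, the
singularity $\frac18(1,3)$ with $P=[-\frac12,\frac32]$. Here
$\pi=(2,1,-1,-2)$ and $\delta=(1,1,2,3)$. The monoid $T$ is generated by
\[
 u_1=(-1,2,0,0),\quad u_2=(0,0,2,-1),\quad
 u_3=(1,-1,1,0),\quad u_4=(0,1,-1,1),
\]
on which $\delta$ takes the values $1,1,2,2$. The only relation is
$u_1+u_3=u_2+u_4$. Thus $B_0$ is defined by the single polynomial
identity $f_1f_3=f_2f_4$.
\end{example}

\section{Universality and comparison with hulls}\label{sec:universal}

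We now show that every graded deformation comes from a system.

\begin{definition}\label{def:functors}
Let $m$ be any primitive degree, and let $\Art_m$ be the category of
positively graded Artinian algebras. A \emph{graded deformation} of $A$
over $R\in\Art_m$ is a flat $\LL$-graded $R$-algebra $D$ with a graded
identification $D/\mm_RD=A$. Such a $D$ is finitely generated, as $\mm_R$
is nilpotent. The set $\Def^X_m(R)$ consists of graded deformations up to
graded $R$-algebra isomorphisms inducing the identity on $A$.
For $m\in S$, the set $\Def_m^{(X,V(\chi^m))}(R)$ consists of isomorphism
classes of pairs $(D,I)$, where $I\subset D$ is a homogeneous ideal with
image $(\chi^m)$ in $A$ and $D/I$ is $R$-flat.
\end{definition}

Let $G$ be finitely generated and positively graded. A graded map
$G\to R\in\Art_m$ extends uniquely to a continuous map on $\widehat G$.
So the completion of a graded family over $G$ is \emph{formally universal}
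exactly when, for each $R$, pullback is a bijection from graded maps
$G\to R$ to the value of the functor at $R$.

\begin{lemma}[{\cite[Tag~051F]{Stacks}}]\label{lem:flat}
Over a local Artinian ring $R$, every lift of a basis of $F/\mm_RF$ to a
flat module $F$ is a basis of $F$. Hence a map of flat modules is
injective, or bijective, if its reduction modulo $\mm_R$ is.
\end{lemma}

A \emph{monomial of degree $s\in S$} in a graded deformation $D$ is an
element of $D_s$ which reduces to $\chi^s$. By the lemma, monomials are not
zero divisors, and any choice of monomials $(e_s)_{s\in S}$ is an
$R$-basis. Thus, for any primitive $m$,
\begin{equation}\label{eq:pieces}
 D_s=\bigoplus_{j\ge0,\ s-jm\in S}R_{jm}\,e_{s-jm}.
\end{equation}

\subsection{The universal families}

\begin{proposition}\label{prop:marked}
For $R\in\Art_m$, the map $p\mapsto(A(p),U)$ is a bijection from
homogeneous systems over $R$ to isomorphism classes of pairs $(D,U)$,
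where $D$ is a graded deformation and $U\in D$ is a monomial of degree
$m$. Such a pair has no automorphism other than the identity.
\end{proposition}
\begin{proof}
Let $(D,U)$ be given. By \eqref{eq:pieces}, $D$ has exactly one monomial
$e_c$ of degree $(c,h(c))$. The monomials $U^je_c$ form a basis, so $R[U]$
is a polynomial ring and $D=\bigoplus_cR[U]e_c$. An automorphism of
$(D,U)$ fixes this basis.

Put $x_i=e_{c_i}$. Then $u\mapsto x^u$ is a homomorphism from $K$ to the
units of the total ring of fractions of $D$. Let $a-b$ be a generator of
$T$, with $b$ tight and $c=\pi a=\pi b$. Uniqueness gives $x^b=e_c$.
The monomial $x^a$ has degree $(c,h(c))+\delta(a-b)m$, so by
\eqref{eq:pieces} it equals $q(U)e_c$ with $q$ homogeneous and monic of
degree $\delta(a-b)$. Hence $x^{a-b}=q(U)$. It follows that $p_u=x^u$,
$u\in T$, is a homogeneous system. It depends only on the isomorphism
class of $(D,U)$.

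Since $e_ce_d=x^{b_c+b_d}=p_{b_c+b_d-b_{c+d}}e_{c+d}$, we have $D=A(p)$.
Conversely, \eqref{eq:monomial} shows that the system attached to
$(A(p),U)$ is $p$.
\end{proof}

\begin{corollary}\label{cor:pair}
The completion of $(\mathcal A_0,(U))$ is formally universal for
$\Def_m^{(X,V(\chi^m))}$.
\end{corollary}
\begin{proof}
We must show that $U\mapsto(U)$ is a bijection from monomials of degree
$m$ in $D$ to ideals $I$ as in Definition~\ref{def:functors}. The quotient
$D/(U)$ is free, with basis $(e_c)$. Conversely, such an ideal $I$
contains a monomial $U$ of degree $m$, and $D/(U)\to D/I$ is bijective by
Lemma~\ref{lem:flat}. By \eqref{eq:pieces}, the monomials of degree $m$
are the elements $U+\lambda$ with $\lambda\in R_m$. Only $U$ lies in $I$,
because $R$ injects into $D/(U)$.
\end{proof}

It remains to forget $U$. If $\delta|_T=0$, then $B_0=\C$ and we put
$B=\C$. Otherwise, number the generators so that $\delta(u_1)>0$ and put
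\[
 B=B_0/(t_{1,1}).
\]
In both cases let $\mathcal A=\mathcal A_0\otimes_{B_0}B$. Call a system
\emph{normalized} if the map from $B_0$ factors through $B$.
The substitution $U\mapsto U+\lambda$ takes systems to systems and adds
$\delta(u_1)\lambda$ to the value of $t_{1,1}$. So if $\delta|_T\ne0$,
every system over any $R$ has the form $p(U+\lambda)$ for a unique
normalized $p$ and a unique $\lambda\in R$. Therefore
\begin{equation}\label{eq:product}
 \Spec B_0\simeq\Spec B\times\mathbb A^1\qquad\text{if }\delta|_T\ne0.
\end{equation}

\begin{corollary}\label{cor:X}
The completion of $\mathcal A$ is formally universal for $\Def^X_m$.
If $\delta|_T\ne0$, graded deformations have no nontrivial automorphisms.
\end{corollary}
\begin{proof}
If $\delta|_T=0$, there is only one system, hence only one deformation.
Otherwise, replacing the monomial $U\in D$ by $U+\lambda$, with
$\lambda\in R_m$, replaces its system $p(U)$ by $p(U-\lambda)$. So $D$ has
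exactly one monomial of degree $m$ whose system is normalized, and
isomorphisms preserve it. Now apply Proposition~\ref{prop:marked}.
\end{proof}

In Example~\ref{ex:one} the normalized identity is
$Uf_3=(U+t_{2,1})f_4$, so
$B=\C[t_{2,1},t_{4,1},t_{4,2}]/(t_{2,1}t_{4,2})$.

\subsection{Hulls}

In this subsection $m$ is any primitive degree, and $Y$ is either $X$ or,
for $m\in S$, the pair $(X,V(\chi^m))$. A \emph{hull} of $\Def^Y$ is a
formal family over a complete local Noetherian algebra $H$ such that the
map $\Hom(H,-)\to\Def^Y$ is formally smooth and bijective on tangent
spaces. Suppose that one exists. As tori are linearly reductive, Rim's
theorem \cite{Rim} provides a hull for which the rings $H/\mm_H^\nu$ and
the families over them carry compatible $\LL$-gradings lifting that of
the special fibre. Write $H=\C[[y_1,\dots,y_q]]/J$ with homogeneous $y_i$
and $J\subset(y_1,\dots,y_q)^2$, and put
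\[
 H'=H/(y_i:\deg y_i\notin\Z_{>0}m).
\]

\begin{proposition}\label{prop:hull}
If a family over $\widehat G$ is formally universal for $\Def^Y_m$, then
the map $\theta:\widehat G\to H'$ classifying the restricted family is an
isomorphism.
\end{proposition}
\begin{proof}
Let $\theta_\nu:G_\nu\to H'_\nu$ be the map induced modulo the $\nu$th
powers of the maximal ideals. Graded first-order deformations with a
parameter of degree $jm$ are classified by the degree $-jm$ part of the
tangent space of $\Def^Y$, as one sees by taking homogeneous components.
Hence $\theta_2$ is bijective and every $\theta_\nu$ is surjective.

Suppose $\theta_\nu$ is bijective for some $\nu\ge2$. Then
$E=\ker\theta_{\nu+1}$ lies in the $\nu$th power of the maximal ideal, so
the maximal ideal annihilates it. The family over $G_{\nu+1}$ lifts the
one over $H'_{\nu+1}$. By formal smoothness, $H\to H'_{\nu+1}$ lifts to a
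map $H\to G_{\nu+1}$, which sends the discarded $y_i$ into $E$. Since
$J\subset(y_1,\dots,y_q)^2$, we still have a homomorphism if we send these
$y_i$ to zero instead. This gives a section of $\theta_{\nu+1}$.
The section is surjective on cotangent spaces, hence surjective.
So $\theta_{\nu+1}$ is bijective.
\end{proof}

\section{Components and Minkowski decompositions}\label{sec:components}

Let $\Lambda=\Hom(T,\N)$. By Lemma~\ref{lem:T}, this is the monoid of
integral linear forms on $K$ which are nonnegative on $T$, and it contains
$\delta|_K$. A \emph{partition} is an unordered expression of $\delta|_K$
as a sum of nonzero elements of $\Lambda$. One partition \emph{refines}
another if the latter is obtained by adding up groups of its terms.
There are finitely many partitions, because $T$ is finitely generated.
We shall see that they index both the decompositions of $P$ and a
family of closed subsets of the base.

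\subsection{Decompositions and partitions}

\begin{definition}[{\cite[Definition~10.6]{ACFpoly}}]
A decomposition $P=Q_1+\dots+Q_k$ into rational polyhedra with tail cone
$\kappa$ is \emph{lattice-friendly} if each $c\in C$ attains its minimum
on $Q_j$ at a point of $N$ for all $j$ with at most one exception.
\end{definition}

Polyhedra $w+\kappa$ with $w\in N$ are \emph{trivial}. As in \cite{Filip},
decompositions are counted up to \emph{equivalence}: one may reorder the
summands, translate them by lattice vectors with sum zero, and absorb a
trivial summand into another summand. Refinement is defined as for
partitions, and \emph{maximal} means having no proper lattice-friendly
refinement.

In a lattice-friendly decomposition, at most one of the minima of $c$ on
the $Q_j$ is nonintegral. Hence
\begin{equation}\label{eq:additive}
 h=h_{Q_1}+\dots+h_{Q_k},
\end{equation}
and the same additivity holds for every partial sum of the $Q_j$.

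\begin{proposition}\label{prop:dictionary}
Let $k\ge1$. The formulas
\[
 \gamma_j(\epsilon_i)=h_{Q_j}(c_i),\qquad
 Q_j=\{w\in N_\R:\langle c_i,w\rangle+\gamma_j(\epsilon_i)\ge0
      \text{ for all }i\}
\]
define inverse bijections between ordered lattice-friendly decompositions
$P=Q_1+\dots+Q_k$ and ordered expressions $\delta=\gamma_1+\dots+\gamma_k$
with $\gamma_j\in\Hom(\Z^n,\Z)$ nonnegative on $T$.
\end{proposition}
\begin{proof}
Start with a decomposition. By \eqref{eq:additive} the $\gamma_j$ add up to
$\delta$. Subadditivity gives $\gamma_j(a)\ge h_{Q_j}(\pi a)$ for
$a\in\N^n$. For tight $a$, the sum of these inequalities over $j$ is an
equality, so each of them is. Thus $\gamma_j\ge0$ on the generators
of $T$.

Conversely, start with the $\gamma_j$. The polyhedron $P$ is defined by the
inequalities $\langle c_i,w\rangle+\delta(\epsilon_i)\ge0$, so
$\sum_jQ_j\subset P$. Each $Q_j$, if nonempty, has tail cone $\kappa$.
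Every $c\in C$ attains its minimum on $P$ at a vertex. So the $Q_j$ form a
lattice-friendly decomposition once we prove the following.

\smallskip
\emph{Claim. Every vertex $v$ of $P$ is a sum of points $v_j\in Q_j$, at
most one of which lies outside $N$.}
\smallskip

Let $g\ge1$ be minimal with $gv\in N$. Then $\rho=(gv,g)$ is the primitive
generator of a ray of $\sigma$. Let $I=\{i:\langle s_i,\rho\rangle=0\}$.
The $s_i$ with $i\in I$ generate the monoid $S\cap\rho^\perp$ of lattice
points of a facet, and hence the group $\LL\cap\rho^\perp$. Therefore
\[
 \pi(\Z^I)=M_v:=\{c\in M:\langle c,v\rangle\in\Z\}\supset gM.
\]
Since $\langle m,\rho\rangle>0$, every vector in $\N^I$ is tight. So $T$
contains each $u\in K$ with $u^-\in\N^I$.

In particular $T$ contains the group $K\cap\Z^I$, on which $\gamma_j$ must
then vanish. Thus there is a unique $v_j\in N_\Q$ for which the linear form
\[
 \omega_j(a)=\langle\pi a,v_j\rangle+\gamma_j(a)
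\]
vanishes on $\Z^I$, and $v_j$ is integral on $M_v$. As
$\langle\pi a,v\rangle+\delta(a)$ also vanishes on $\Z^I$, we have
$\sum_jv_j=v$. Given $i$, choose $z\in\Z^I$ with $\pi z=gc_i$. Then
$g\epsilon_i-z\in T$, and we obtain
\begin{equation}\label{eq:integers}
 g\,\omega_j(\epsilon_i)=\gamma_j(g\epsilon_i-z)\in\N,\qquad
 \sum_jg\,\omega_j(\epsilon_i)=\langle s_i,\rho\rangle.
\end{equation}
The first formula shows that $v_j\in Q_j$.

If $g=1$, then $M_v=M$ and all $v_j$ lie in $N$. Let $g>1$. Some element
of $\LL$ has pairing $1$ with $\rho$. Adding a large multiple of a lattice
point in the relative interior of $\sigma^\vee\cap\rho^\perp$ moves it
into $S$. Hence some generator of $S$ has pairing $1$ with $\rho$. It is
not $m$, so it is some $s_i$. Then $\langle c_i,v\rangle\equiv1/g$
modulo $\Z$, and so $M=M_v+\Z c_i$. For this $i$, the nonnegative integers
in \eqref{eq:integers} add up to $1$, so $\omega_j(\epsilon_i)=0$ for all
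$j$ but one. For these $j$, the point $v_j$ is integral on $c_i$ as well as
on $M_v$, so it lies in $N$. This proves the claim.

It remains to compose the two constructions. Starting from the $\gamma_j$,
we get $h_{Q_j}(c_i)\le\gamma_j(\epsilon_i)$. Both sides add up to $h(c_i)$
by \eqref{eq:additive}, so they are equal. Starting from the $Q_j$, we get
polyhedra $Q_j'\supset Q_j$ with the same tail cone and the same sum. Each
$c\in\kappa^\vee$ then has the same minimum on $Q'_j$ as on $Q_j$, so
$Q'_j=Q_j$.
\end{proof}

\begin{corollary}\label{cor:partitions}
Sending a decomposition to the nonzero forms among the $\gamma_j|_K$ gives
a bijection from equivalence classes of lattice-friendly decompositions
to partitions. It identifies the two refinement orders, and the
nontrivial summands correspond to the terms of the partition.
\end{corollary}
\begin{proof}
The sequence
$0\to N\xrightarrow{\pi^*}\Hom(\Z^n,\Z)\to\Hom(K,\Z)\to0$
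is exact. So a tuple in $\Lambda^k$ with sum $\delta|_K$ lifts to a tuple
$(\gamma_j)$ with sum $\delta$, uniquely up to subtracting $\pi^*w_j$ with
$w_j\in N$ and $\sum_jw_j=0$. This subtraction translates $Q_j$ by $w_j$.
Since $\gamma_j=0$ corresponds to $Q_j=\kappa$, we have $\gamma_j|_K=0$
exactly when $Q_j$ is trivial. By \eqref{eq:additive} for partial sums,
adding summands corresponds to adding forms.
\end{proof}

In particular, $\delta|_T=0$ exactly when $P$ is trivial. In that case the
only partition is the empty one.

\subsection{Roots and components}

A partition $\mu=(\mu_1,\dots,\mu_k)$ defines a system over
$\C[\lambda_1,\dots,\lambda_k]$, and thus a morphism
\[
 \psi_\mu:\mathbb A^k\to\Spec B_0,\qquad
 p_u=\prod_{j=1}^k(U-\lambda_j)^{\mu_j(u)}.
\]
Let $Z_\mu$ be its image. If $\mu$ corresponds to $P=\sum_jQ_j$, then
$\gamma_j(b_c)=h_{Q_j}(c)$, so the family over $\mathbb A^k$ is
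\[
 e_ce_d=\prod_j(U-\lambda_j)^{h_{Q_j}(c)+h_{Q_j}(d)-h_{Q_j}(c+d)}\,e_{c+d}.
\]
Families of this kind were constructed in
\cite{AltmannFamilies,IltenVollmert}.

\begin{proposition}\label{prop:components}
The map $\mu\mapsto Z_\mu$ is a bijection from partitions without proper
refinement to irreducible components of $\Spec B_0$. If $\mu$ has $k$
terms, then $\dim Z_\mu=k$.
\end{proposition}
\begin{proof}
Since $\mu_j\ne0$, each $\lambda_j$ is a root of some monic $p_u$, whose
coefficients come from $B_0$. So $\psi_\mu$ is finite, and $Z_\mu$ is closed
and irreducible of dimension $k$.

A closed point of $\Spec B_0$ is a system $p$ over $\C$. For
$\lambda\in\C$, the order of vanishing
$u\mapsto\operatorname{ord}_\lambda p_u$ is an element of $\Lambda$.
The nonzero ones among these elements form a partition, the \emph{type}
of $p$. A monic polynomial is determined by its orders of vanishing, so
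$p\in Z_\mu$ exactly when $\mu$ refines the type of $p$. Hence the finitely
many sets $Z_\mu$ cover $\Spec B_0$. Distinct values of the $\lambda_j$
give a point of type $\mu$, so $Z_\mu\subset Z_{\mu'}$ exactly when $\mu'$
refines $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}, and of
Theorem~\ref{thm:main} for $m\in S$]
The families are given by Proposition~\ref{prop:family}, and their
universality by Corollaries~\ref{cor:pair} and~\ref{cor:X}.
Corollary~\ref{cor:partitions} and Proposition~\ref{prop:components}
describe the components of $\Spec B_0$. If $P$ is nontrivial, then
\eqref{eq:product} gives those of $\Spec B$, with dimension lower by one.
If $P$ is trivial, both bases are points.

Completion changes neither the set of components nor their dimensions.
Indeed, let $G$ be $B_0$ or $B$. A minimal prime $\mathfrak p$ of $G$ is
homogeneous, and
$\widehat G/\mathfrak p\widehat G=\prod_{j\ge0}(G/\mathfrak p)_{jm}$.
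This ring contains $G/\mathfrak p$, has the same dimension, and is a
domain, as one sees from lowest terms. So the ideals
$\mathfrak p\widehat G$ are pairwise incomparable primes with nilpotent
product. They are therefore the minimal primes of $\widehat G$.
\end{proof}

\begin{example}
In Example~\ref{ex:one}, evaluation on $u_1,\dots,u_4$ identifies $\Lambda$
with $\{y\in\N^4:y_1+y_3=y_2+y_4\}$. The element $\delta|_K=(1,1,2,2)$ has
two partitions without proper refinement,
\[
 (1,1,0,0)+(0,0,1,1)+(0,0,1,1)\quad\text{and}\quad
 (1,0,0,1)+(0,1,1,0)+(0,0,1,1).
\]
They correspond to the decompositions $\{-\frac12\}+[0,1]+[0,1]$ and
$[-\frac12,0]+[0,\frac12]+[0,1]$, and to the two planes that make up
$\Spec B$.
\end{example}

\section{Degrees outside the dual cone}\label{sec:arbitrary}

We now assume only that $m\notin-S$. The cone $\tau=\sigma\cap[m\ge0]$ is
strongly convex and of full dimension, has the same slice $P$, and
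satisfies $m\in S_\tau:=\tau^\vee\cap\LL$. The preceding sections thus
apply to $\tau$. We use their notation $C$, $h$, $B$, and write
$\mathcal A_\tau$ for the family over $B$. We have $S\subset S_\tau$ and
\begin{equation}\label{eq:down}
 s\in S,\quad j\ge0,\quad s-jm\in S_\tau\quad\Longrightarrow\quad s-jm\in S,
\end{equation}
because $s-jm\ge s\ge0$ on $\sigma\cap[m\le0]$.

Let $E$ be a graded deformation of $\C[S_\tau]$ over $R$, with a basis of
monomials $e_s$. By \eqref{eq:pieces} for $S_\tau$ and \eqref{eq:down},
\begin{equation}\label{eq:minus}
 E^-:=\sum_{s\in S}R\,E_s=\bigoplus_{s\in S}R\,e_s.
\end{equation}
The first expression shows that $E^-$ is a subalgebra which does not depend
on the basis. The second shows that it is a graded deformation of $A$ and
commutes with base change. This is the restriction used in \cite{Filip}.
We construct its inverse by means of the familiar fact behind the simplex
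method.

\begin{lemma}\label{lem:path}
Let $c\in C$ attain its minimum on $P$ at the vertex $v$. From every vertex
of $P$ there is a path of bounded edges to $v$ along which $c$ never
increases.
\end{lemma}
\begin{proof}
Choose a linear form $c'$ whose minimum on $P$ is attained only at $v$.
Then $f=c+\varepsilon c'$ has the same property for $\varepsilon>0$. Take
$\varepsilon$ so small that $f(w')<f(w)$ implies $c(w')\le c(w)$ for all
vertices $w,w'$. At a vertex $w\ne v$, the vector $v-w$ is a nonnegative
combination of edge directions, so $f$ strictly decreases along some edge.
That edge is bounded, because $f$ is bounded below on $P$. Following such
edges leads to $v$ in finitely many steps.
\end{proof}

Let $D$ be a graded deformation of either $\C[S]$ or $\C[S_\tau]$. Let $F$
be a vertex of $P$, a bounded edge of $P$, or the empty set. The cone over
$F\times\{1\}$, which is $\{0\}$ in the last case, is a face of both
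$\sigma$ and $\tau$. Let $D_F$ be the localization of $D$ at all monomials
whose degree vanishes on this face. It is graded and $R$-flat, and its
reduction is the coordinate ring of the toric chart of the face. As
monomials are not zero divisors, $D$ and all the $D_F$ are subrings of
$D_\varnothing$.

For $c\in M$, put $D_F(c)=\bigoplus_{r\in\Z}(D_F)_{(c,r)}$. The degrees of
$R$ lie in $\Z m$, so this is a direct summand of the $R$-module $D_F$.
It is therefore flat, and its reduction has the basis
\begin{equation}\label{eq:chart}
 \{\chi^{(c,r)}:r+\langle c,w\rangle\ge0\text{ for all }w\in F\}.
\end{equation}
Define a graded subalgebra of $D_\varnothing$ containing $D$ by
\[
 D^+=\bigoplus_{c\in C}\ \bigcap_{v\text{ a vertex of }P}D_v(c).
\]

\begin{theorem}\label{thm:truncation}
The algebra $D^+$ is a graded deformation of $\C[S_\tau]$. The map
$E\mapsto E^-$ is an isomorphism $\Def_m^{X_\tau}\to\Def_m^{X_\sigma}$, with
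inverse $D\mapsto D^+$.
\end{theorem}
\begin{proof}
Let $F=[w,w']$ be a bounded edge with
$\langle c,w'\rangle\le\langle c,w\rangle$. By \eqref{eq:chart}, the
inclusion $D_F(c)\subset D_{w'}(c)$ is bijective modulo $\mm_R$. It is thus
an equality by Lemma~\ref{lem:flat}, and
\[
 D_{w'}(c)=D_F(c)\subset D_w(c).
\]
Now let $c\in C$ attain its minimum at the vertex $v$. By
Lemma~\ref{lem:path}, $D_v(c)\subset D_w(c)$ for every vertex $w$, so
$D^+(c)=D_v(c)$. Hence $D^+$ is flat. By \eqref{eq:chart}, its reduction
embeds in $D_\varnothing/\mm_RD_\varnothing=\C[\LL]$ as the span of the
$\chi^{(c,r)}$ with $c\in C$ and $r\ge h(c)$, which is $\C[S_\tau]$.

Both constructions respect isomorphisms. If $D$ deforms $\C[S]$, the
monomials of $D^+$ with degrees in $S$ can be chosen in $D$, where they form
a basis. So $(D^+)^-=D$ by \eqref{eq:minus}. If $E$ deforms $\C[S_\tau]$,
then the natural maps $(E^-)_F\to E_F$ and $E\to E^+$ are bijective modulo
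$\mm_R$, and hence bijective. So $(E^-)^+\simeq E^+=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The elements $e_s=U^{r-h(c)}e_c$, for $s=(c,r)\in S_\tau$, form a homogeneous
$B$-basis of $\mathcal A_\tau$. As in \eqref{eq:minus},
\[
 \mathcal A=\bigoplus_{s\in S}B\,e_s
\]
is a subalgebra. It is free over $B$ with special fibre $A$, and
$\mathcal A\otimes_BR=(\mathcal A_\tau\otimes_BR)^-$ for every graded map
$B\to R\in\Art_m$. By Corollary~\ref{cor:X} and
Theorem~\ref{thm:truncation}, its completion is formally universal for
$\Def^X_m$. The base and the slice are those of $\tau$, so the statement
on components was proved in Section~\ref{sec:components}.

Finally, let $\mathcal A'\subset\mathcal A$ be the $B$-subalgebra generated
by the $e_s$ with $s$ a minimal generator of $S$. For every $s=(c,r)\in S$,
a suitable product of these generators equals $e_s$ plus a $B$-linear
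combination of elements $e_{s-jm}$ with $j\ge1$ and $s-jm\in S$. Induction
on $r-h(c)$ gives $e_s\in\mathcal A'$. So $\mathcal A=\mathcal A'$ is
finitely generated.
\end{proof}

\begin{remark}\label{rem:negative}
If $m\in-S$, every graded deformation $D$ of $A$ is trivial, so $B=\C$ is
the universal base. Indeed, invert all monomials of $D$ to get
$D_\varnothing$. Homogeneous lifts of the characters in a basis of $\LL$
are units, and they identify $D_\varnothing$ with $R[\LL]$ by
Lemma~\ref{lem:flat}. For $s\in S$ we then have
$D_s\subset\sum_{j\ge0}R_{jm}\chi^{s-jm}\subset R[S]$. Thus $D\subset R[S]$,
and equality follows from the same lemma.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Apply Proposition~\ref{prop:hull} to the universal families of
Theorem~\ref{thm:pair}, Theorem~\ref{thm:main} and
Remark~\ref{rem:negative}. It identifies the bases, and it identifies the
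families modulo each power of the maximal ideal. If the base is $\C$, we
are done. Otherwise these isomorphisms of families are unique, and hence
compatible. For the pair, uniqueness follows from
Proposition~\ref{prop:marked}. For $X$ it follows from
Corollary~\ref{cor:X}, since an automorphism of $D$ extends to $D^+$.
\end{proof}

\end{document}
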